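\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ud}{\mathbb{D}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\title{The distance exponent of Liouville quantum gravity\\ near central charge 25}
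\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling of distances in Liouville quantum gravity (LQG) is governed by a function $Q(\xi)$, $\xi>0$, which in the subcritical phase is equivalent to the fractal dimension $d_\gamma$. Its value is known at only one point. We determine its rate of decay at the strongly coupled end, where the central charge tends to 25: up to a logarithmic factor, $Q(\xi)$ is of order $\xi^{-2}$ as $\xi\to\infty$. The previous lower bound was exponentially small in $\xi$, and the previous upper bound was of order $\xi^{-1}$. Our lower bound comes from a result on level sets of the discrete Gaussian free field. Every crossing of an annulus of size $N$ contains at least $N^{\theta^{1/2+o(1)}}$ vertices at which the field exceeds $-\theta\log N$, and the power $1/2$ is optimal. Our upper bound uses nested level lines of the continuum field.
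\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $h$ be a whole-plane Gaussian free field (GFF) and let $\xi>0$. The Liouville quantum gravity (LQG) metric with parameter $\xi$ is, informally, the result of weighting Euclidean length by $e^{\xi h}$. To construct it, one replaces $h$ by its heat kernel mollification $h^*_\ep$ and considers Liouville first passage percolation (LFPP),
\[
D_h^\ep(z,w):=\inf_{P:z\to w}\int_0^1 e^{\xi h_\ep^*(P(t))}|P'(t)|\,dt .
\]
Let $\mathfrak a_\ep$ be the median $D^\ep_h$-distance across the unit square. There is an exponent $Q=Q(\xi)>0$ such that
\begin{equation}\label{eqn:Q-def}
\mathfrak a_\ep=\ep^{1-\xi Q(\xi)+o(1)}\qquad\text{as }\ep\to0
\end{equation}
\cite{dg-tight,dgs}, and $\mathfrak a_\ep^{-1}D_h^\ep$ converges to the LQG metric $D_h$ \cite{dddf,gm-uniqueness,dg-unique}. The $D_h$-distance across an annulus of Euclidean size $r$ around $z$ is of order $r^{\xi Q}e^{\xi h_r(z)}$, where $h_r(z)$ is the circle average. The matter central charge of the surface is $\mathbf c=25-6Q^2$. As $\xi$ runs over $(0,\infty)$, it runs over $(-\infty,25)$.

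In the subcritical phase $Q>2$ one writes $Q=2/\gamma+\gamma/2$. Then $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the dimension of the metric. Gwynne and Sung \cite{gs-minkowski} proved that in this phase the number of $D_h$-balls of radius $\ep$ needed to cover a region is of order $\ep^{-d_\gamma}$, and that after normalization it converges to the LQG area. They deduced that the metric space determines the conformal structure. The link between the metric and the other two structures is thus understood, apart from the exponent that enters it. Finding this exponent, or equivalently the function $Q(\xi)$, is the central open problem about the LQG metric \cite{gm-uniqueness,ddg-survey}. The only known value is $Q(1/\sqrt6)=5/\sqrt6$, which comes from the Brownian map.

In the absence of a formula, one asks for the behavior of $Q$ at the two ends of its range. For small $\xi$, Ding and Goswami \cite{ding-goswami} proved that $1-\xi Q\geq\xi^{4/3+o(1)}$, which disproved Watabiki's prediction. Bounds for intermediate $\xi$ appear in \cite{gp-bounds,ang,improved}.

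Much less has been known for large $\xi$, that is, as $\mathbf c\to25$. Even the positivity of $Q$ is a theorem, due to Ding, Gwynne and Sep\'ulveda \cite{dgs}, and their lower bound is exponentially small in $\xi$. The upper bounds of \cite{gp-bounds,ang} are of order $1/\xi$. Kavvadias \cite{kavvadias} has studied tightness of the metrics as $\xi\to\infty$. To our knowledge, neither a polynomial lower bound on $Q(\xi)$ nor an upper bound better than $1/\xi$ by a power was available. In this paper we find the correct power.

\subsection{Main results}

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that for all sufficiently large $\xi$,
\begin{equation}\label{eqn:main}
\frac{c}{\xi^2\log\xi}\;\leq\; Q(\xi)\;\leq\;\frac{8\log\xi}{\xi^2}.
\end{equation}
\end{thm}

In particular, the LFPP exponent $1-\xi Q(\xi)$ in \eqref{eqn:Q-def} equals $1-\xi^{-1+o(1)}$. In terms of the central charge,
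\[
\xi=(25-\mathbf c)^{-1/4+o(1)}\qquad\text{as }\mathbf c\uparrow25 .
\]
We expect that $\xi^2Q(\xi)$ converges to a positive constant, but we do not prove this. Our arguments also give no new information on $d_\gamma$ for $\gamma\in(0,2)$.

The lower bound in \eqref{eqn:main} follows from a statement about level sets that does not involve $\xi$. Let $\phi$ be the zero-boundary discrete GFF on $[-N,N]^2\cap\Z^2$, normalized so that its variance at the origin is $\log N+O(1)$. Let $\mathsf A_N$ be the annulus $\{v\in\Z^2:N/4\leq|v|_\infty\leq N/2\}$.

\begin{thm}\label{thm:level}
There is a constant $c>0$ such that the following holds for each sufficiently small $\theta>0$. With probability tending to $1$ as $N\to\infty$, every lattice path joining the two boundaries of $\mathsf A_N$ contains at least
\[
N^{\,c\sqrt{\theta/\log(1/\theta)}}
\]
vertices $v$ with $\phi(v)\geq-\theta\log N$.
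\end{thm}

The upper bound in \eqref{eqn:main} shows that the square root is the right power.

\begin{cor}\label{cor:sharp}
For $s<1/2$, the conclusion of Theorem~\ref{thm:level} with $c\,\theta^s$ in place of $c\sqrt{\theta/\log(1/\theta)}$ cannot hold for all small $\theta$, whatever the value of $c>0$.
\end{cor}

\subsection{Notations}

\begin{itemize}
\item The letters $c,C$ denote positive constants that may change from line to line. They never depend on $\xi$, $\theta$, $N$, the levels $b$, or the parameters $x,y$ introduced below.
\item In statements about the lattice, $|\cdot|$, distances and diameters refer to the sup norm, and $S(z,r):=z+[-r,r]^2$. A \emph{circuit} in an annulus is a lattice cycle that surrounds its inner boundary. A \emph{crossing} is a lattice path in the annulus that joins its two boundaries.
\item In the continuum, $B_r(w)$ is a Euclidean disk, $\ud$ is the unit disk and $\HH$ is the upper half-plane. The GFF has covariance $-\log|z-w|+O(1)$, and $\lambda:=\pi/2$.
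\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} lists the results we quote and describes the proof. Section~\ref{sec:arms} proves a four-arm estimate for level sets. In Section~\ref{sec:lower} we combine it with a deterministic construction to obtain Theorem~\ref{thm:level} and the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:upper} proves the upper bound and can be read independently of Sections~\ref{sec:arms} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The LQG metric and discrete LFPP}

Fix $\xi>0$. We use three facts about LQG distances.

\begin{enumerate}[(L1)]
\item\label{L1} Almost surely, $D_h$ is a metric on $\C$ with values in $[0,\infty]$, and it is lower semicontinuous on $\C\times\C$ \cite{dg-tight,dg-unique}.
\item\label{L2} Let $\mathrm{Ar}(w,r)$ be the infimum of the $D_h$-lengths of loops in $B_{2r}(w)\setminus\overline{B_r(w)}$ that surround $B_r(w)$. For every $q>0$, uniformly in $w$ and $r$,
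\[
\Prob\big\{\mathrm{Ar}(w,r)>A\,r^{\xi Q}e^{\xi h_r(w)}\big\}=O(A^{-q})\qquad\text{as }A\to\infty .
\]
The implicit constant depends on $\xi$ and $q$. This follows from \cite[Proposition~1.8]{pfeffer} and the scaling relation for $D_h$ \cite{dg-unique}.
\item\label{L3} Discrete LFPP has the same exponent \cite{ang,dg-tight}; see also \cite{dgs}. That is, in probability,
\[
\frac1{\log N}\,\log\min_P\sum_{v\in P}e^{\xi\phi(v)}\longrightarrow\xi Q(\xi),
\]
where the minimum is over crossings $P$ of $\mathsf A_N$.
\end{enumerate}

\subsection{The metric graph GFF}

We view the edges of $\Z^2$ as line segments. The zero-boundary metric graph GFF $\phi^S$ on a square $S$ is the discrete GFF, interpolated along edges by independent Brownian bridges \cite{lupu}. We write $(\cdot,\cdot)_\nabla$ for its Cameron--Martin inner product, which is a constant multiple of the discrete Dirichlet form.

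For an edge $e$, let $m_e$ be the minimum of the field on $e$. We call $e$ \emph{$b$-open} if $m_e>b$. A subgraph is $b$-open if all its edges are, and a \emph{$b$-open cluster} is a maximal connected $b$-open subgraph. Away from $\bd S$ the numbers $m_e$ are almost surely distinct.

\begin{enumerate}[(G1)]
\item\label{G1} \emph{Markov property.} If $S'=S(z,r)\subset S$, then $\phi^S=\phi^{S'}+\Psi$ on $S'$. Here $\Psi$ is the harmonic extension of the values of $\phi^S$ on $\bd S'$, and $\phi^{S'}$ is independent of the field outside $S'$. If the side lengths of $S$ and $S'$ have bounded ratio, then $\sup_{S(z,15r/16)}|\Psi|$ has exponential moments bounded in terms of that ratio only. (The variance of $\Psi$ is bounded on $S(z,31r/32)$, and one applies the mean value inequality.)

\item\label{G2} \emph{Cameron--Martin shifts.} Let $f$ be linear on edges and zero on $\bd S$. The law of $\phi^S+f$ has density $\exp((\phi^S,f)_\nabla-\frac12\|f\|_\nabla^2)$ with respect to that of $\phi^S$. Consequently, for every measurable set $F$ and every $A>0$,
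\begin{equation}\label{eqn:CM}
\Prob\big\{\phi^S+f\in F,\ |(\phi^S,f)_\nabla|\leq A\big\}\leq e^{A+\|f\|_\nabla^2/2}\,\Prob\{\phi^S\in F\}.
\end{equation}

\item\label{G3} \emph{Circuits.} Fix a square annulus $\mathsf A$ compactly contained in $(-1,1)^2$ and $\delta>0$. There is $K$ such that for all large $r$, with probability at least $1-\delta$, the annulus $r\mathsf A$ contains a $(-K)$-open circuit of $\phi^{S(0,r)}$. Indeed, the set $\{\phi^S\geq-K\}$ can be coupled to contain a Poisson process of boundary excursions with intensity proportional to $K^2$ \cite[Section~2]{als}. The excursions that contain such a circuit have mass bounded below. By symmetry, the same holds for circuits on which the field is less than $K$.

\item\label{G4} \emph{Loop soup.} On any subdomain of the metric graph, the sign clusters of the zero-boundary GFF have the law of the clusters of the critical loop soup \cite{lupu}. In particular, the probability that a sign cluster crosses a given annulus is increasing in the domain.
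\end{enumerate}

For a function $\psi$ harmonic on $S(z,r)$, we write $[\psi]$ for the function that is linear on edges and equals $\chi\psi$ at vertices. Here $\chi$ is a fixed cutoff with increments $O(1/r)$, equal to $1$ on $S(z,3r/4)$ and to $0$ outside $S(z,7r/8)$. The gradient estimate for discrete harmonic functions gives
\begin{equation}\label{eqn:cutoff}
\|[\psi]\|_\nabla\leq C\sup_{S(z,15r/16)}|\psi| .
\end{equation}

\begin{lem}\label{lem:translate}
Let $z'\in S(z,r)$ and let $F$ be determined by the field on $S(z',3r/4)$. Then
\[
\Prob\{\phi^{S(z',r)}\in F\}\leq C\,\Prob\{\phi^{S(z,4r)}\in F\}.
\]
\end{lem}

\begin{proof}
Write $\phi^{S(z,4r)}=\phi^{S(z',r)}+\Psi$ as in \ref{G1}. On $S(z',3r/4)$ we may replace $\Psi$ by $[\Psi]$. The law of $\Psi$ is symmetric, and the average of the Cameron--Martin densities for $[\Psi]$ and $-[\Psi]$ is at least $\exp(-\frac12\|[\Psi]\|_\nabla^2)$. By \eqref{eqn:cutoff} and \ref{G1}, the expectation of this quantity is at least $c$.
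\end{proof}

\begin{lem}\label{lem:clusters}
For all large $r$ and all $b\in\R$, the expected number of $b$-open clusters of $\phi^{S(z,4r)}$ that lie in $S(z,2r)$ and have diameter at least $r/10$ is at most $C$.
\end{lem}

\begin{proof}
Each such cluster crosses one of a bounded number of annuli of size comparable to $r$. Fix one of these and split it into two separated sub-annuli. By \ref{G3} and a shift of bounded norm, with probability at least $c$ one sub-annulus contains a circuit on which $\phi^{S(z,4r)}>0$ and the other contains a circuit on which $\phi^{S(z,4r)}<0$. In that case no sign cluster crosses the annulus. By \ref{G4}, the crossing probability is therefore at most $1-c$ in every subdomain of $S(z,4r)$.

Now reveal the sign cluster of $\phi^{S(z,4r)}-b$ attached to the boundary of the square, if $b\neq0$. Then reveal, one at a time, the sign clusters that meet the inner boundary of the annulus. By the strong Markov property \cite{lupu}, after each step the unrevealed part of $\phi^{S(z,4r)}-b$ is a zero-boundary GFF in a subdomain. The number of crossing clusters not attached to the boundary is thus dominated by a geometric random variable.
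\end{proof}

\subsection{Level lines}\label{sec:level-lines}

Let $0\leq\delta\leq x<\lambda/2$. Consider a continuum GFF on $\HH$ with boundary values $a$ on $(0,\infty)$ and $a+\delta$ on $(-\infty,0)$. It has a level line $\eta$ from $0$ to $\infty$ with value $a-x$ on its right side and $a-x+2\lambda$ on its left side \cite{ss-contour,wang-wu}. The curve $\eta$ is simple, and it is an SLE$_4(\rho_L;\rho_R)$ with force points at $0^-$ and $0^+$ and weights
\begin{equation}\label{eqn:rho}
\rho_L=-2+\frac{x+\delta}{\lambda}\in(-2,0),\qquad\rho_R=-\frac x\lambda\in(-2,0).
\end{equation}
Given $\eta$, the restrictions of the field to the components of $\HH\setminus\eta$ are independent GFFs. Their boundary values are those just described on $\eta$, and the original ones on $\R$.

We also use the coupling of a zero-boundary GFF on $\ud$ with CLE$_4$, due to Miller and Sheffield; see \cite{asw}. It provides a Jordan domain $U_0$ with $\overline{U_0}\subset\ud$ and a value $a_0\in\{\pm2\lambda\}$. Given $(U_0,a_0)$, the field in $U_0$ is a zero-boundary GFF plus $a_0$.

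\subsection{Proof strategy}

Here is the heuristic behind the power $\xi^{-2}$. When $\xi$ is large, the length of a path is dominated by the few places where it crosses a ridge of the field. Call these places barriers. Around a barrier, each dyadic scale has a chance of order $x$ to contain a second unavoidable barrier that is lower by at most $x$. So the number of barriers doubles every $1/x$ scales, if their height is allowed to drop by $x$ at each doubling. A doubling increases the length when $e^{-\xi x}>1/2$, which suggests taking $x$ of order $1/\xi$. The length then grows at a rate of order $1/\xi$ per scale, and this rate is $\xi Q$.

For the lower bound, the difficulty is that the path may choose where to cross. A barrier with no companion over $m$ scales forces a four-arm event with a gap $x$ between two levels. We show that this event has exponent at least $2+cx$. The $2$ cancels the entropy of the location, and the $cx$ forces branching. The idea of bounding $Q$ from below by counting unavoidable high points is from \cite{dgs}. The exponent $2$ without a gap is known for clusters of the critical loop soup; see \cite{gnq}. We prove the version we need by counting mergers of clusters. The gain $cx$ comes from a differential inequality in the spirit of Aizenman and Grimmett \cite{ag}. Our regular scales are a lattice form of the good annuli used in \cite{gm-local}.

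For the upper bound we build a cheap path. A level line lowers the boundary values of a domain by $x$, at the price of pinching the domain on a Cantor set of dimension $O(x)$. We iterate this inside the resulting pockets, much as in the construction of two-valued sets \cite{asw}. If $\xi Q$ were too large, two distinct points would end up at $D_h$-distance zero.

\section{A four-arm estimate with a gap}\label{sec:arms}

In this section and the next, $\phi=\phi^{S(0,N)}$. We fix two large powers of $2$, denoted $M\geq1000$ and $r_*$, and set
\[
r_k:=M^{n-k}r_* ,
\]
where $n$ is the largest integer with $r_0\leq N/M$. Thus $n=\log_MN+O(1)$. The constants are chosen in the following order: first $M$, then the constant $K$ of Lemma~\ref{lem:regular}, then $r_*$. For $k<l$ let
\[
A(z;k,l):=\{v:r_l\leq|v-z|\leq r_k\}.
\]

\begin{defn}\label{def:pinch}
For $b\in\R$ and $y>0$, let $\cP(z;k,l;b,y)$ be the event that $A(z;k,l)$ has two $b$-open crossings that are not joined by any $(b-y)$-open path in $A(z;k,l)$.
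\end{defn}

This event passes to any sub-annulus that separates the two boundaries of $A(z;k,l)$.

\begin{defn}\label{def:chain}
Given $b_0\in\R$ and $x>0$, a vertex $w$ is \emph{$g$-pinched} if there are integers $0=k_0<k_1<\dots<k_g<k_{g+1}=n$ such that
\[
\cP(w;\,k_i+6,\,k_{i+1}-6;\,b_0-ix,\,x)
\]
occurs for each $i\in\{0,\dots,g\}$ with $k_{i+1}-k_i>12$.
\end{defn}

The goal of this section is to show that no vertex is $g$-pinched with $g$ small.

\begin{prop}\label{prop:no-chain}
There is $c_1\in(0,1/10)$ with the following property. Fix $x\in(0,1/10)$ and let
\begin{equation}\label{eqn:J}
J:=\Big\lfloor\frac{c_1\,x\,n}{\log(1/x)}\Big\rfloor .
\end{equation}
The probability that some vertex of $S(0,N/2)$ is $g$-pinched for some $g\leq J$ tends to $0$ as $N\to\infty$, uniformly in $b_0$.
\end{prop}

\subsection{Regular scales}

Fix a vertex $z\in S(0,N/2)$. Let $S_k=S(z,r_k)$, and let $\cF_k$ be generated by $\phi$ outside the interior of $S_k$. Write $\phi=\phi^k+\Psi_k$ on $S_k$ as in \ref{G1}, and set
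\[
O_k:=\sup_{S(z,15r_k/16)}|\Psi_k-\Psi_k(z)|,\qquad u_k:=[\Psi_k-\Psi_k(z)] .
\]
Choose functions $f_k$ that are linear on edges, take values in $[0,1]$, and satisfy $\|f_k\|_\nabla\leq C$ and
\[
f_k=1\ \text{ on }\{r_k/4\leq|v-z|\leq r_k/2\},\qquad f_k=0\ \text{ off }\{r_k/8<|v-z|<5r_k/8\}.
\]

\begin{defn}
A scale $k\in\{0,\dots,n-1\}$ is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item\label{R1} $O_k\leq K$ and $O_{k+1}\leq K$.
\item\label{R2} $|(\phi,f_k)_\nabla|\leq K$ and $|(\phi,u_k)_\nabla|\leq K^2$.
\item\label{R3} The annulus $\{r_k/4\leq|v-z|\leq r_k/2\}$ contains circuits $C_k^+$ and $C_k^-$ such that
\[
\max_{C_k^-}\phi\leq\min_{C_k^+}\phi+4K .
\]
\end{enumerate}
\end{defn}

The function $u_k$ is harmonic inside $S(z,3r_k/4)$. Summation by parts then shows that regularity of $k$ depends only on $\phi$ restricted to $A(z;k,k+1)$. So it is $\cF_{k+1}$-measurable, and it is unaffected by adding a multiple of $f_i$ for $i\neq k$. Since $\Psi_k$ is harmonic, we also have $(\phi,f)_\nabla=(\phi^k,f)_\nabla$ whenever $f$ vanishes outside the interior of $S_k$.

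\begin{lem}\label{lem:regular}
If $M$, $K$ and $r_*$ are large enough, then for $0\leq k<l\leq n$, on the event $\{O_k\leq K\}$,
\[
\Prob\big\{\text{at least half of the scales in }[k,l)\text{ are not regular}\,\big|\,\cF_k\big\}\leq CM^{-3(l-k)} .
\]
For $k=0$ the same bound holds without conditioning.
\end{lem}

\begin{proof}
Let $m=l-k$. By the gradient estimate for harmonic functions, for large $M$ we have $O_i\leq\frac12O_{i-1}+Y_i$. Here $Y_i$ is the oscillation on $S(z,15r_i/16)$ of the harmonic part of $\phi^{i-1}$ in $S_i$. By \ref{G1}, $Y_i$ is independent of $\cF_{i-1}$ and $\Exp[e^{Y_i}]\leq C$. Summing gives
\[
\sum_{i=k}^lO_i\leq2O_k+2\sum_{i=k+1}^lY_i .
\]
So on $\{O_k\leq K\}$, the conditional probability that $O_i>K$ for at least $m/8$ values of $i$ is at most $C^me^{K-Km/16}$. Outside this event, fewer than $m/4$ scales fail \ref{R1}. For $k=0$ we can treat $O_0$ as one more variable with a bounded exponential moment.

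Given $\cF_i$, on $\{O_i\leq K\}$, conditions \ref{R2} and \ref{R3} at scale $i$ fail with probability at most $\delta(K)$, where $\delta(K)\to0$ as $K\to\infty$. For \ref{R2} this holds because the two pairings are centered Gaussian with variances $O(1)$ and $O(K^2)$. For \ref{R3} apply \ref{G3} to $\phi^i$. The probability of at least $m/4$ such failures is at most $2^m\delta(K)^{m/4}$. Now take $K$ large.
\end{proof}

Set $K':=4K+2$. The next observation explains the definition of regularity.

\begin{lem}\label{lem:switch}
Suppose that $\cP(z;k,l;b,y)$ occurs with $y\leq1$, and that $i\in[k,l)$ is regular. Then $\phi+K'f_i>b$ on $C_i^+$, and $\phi-K'f_i<b-2$ on $C_i^-$.
\end{lem}

\begin{proof}
The circuit $C_i^-$ meets a $b$-open crossing, so $\max_{C_i^-}\phi>b$. The circuit $C_i^+$ meets both crossings, so it is not $(b-y)$-open, and $\min_{C_i^+}\phi<b$. Apply \ref{R3}.
\end{proof}

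\subsection{The estimate for one annulus}

Let
\[
\cE(k,l;b,y):=\cP(z;k,l;b,y)\cap\{k\text{ and }l-1\text{ are regular}\}\in\cF_l .
\]

\begin{prop}\label{prop:block}
For $0\leq k<l\leq n$, $b\in\R$ and $x\in(0,1]$, with $m=l-k$,
\[
\Prob\big(\cE(k,l;b,x)\,\big|\,\cF_k\big)\leq\frac Cx\,M^{-2m}\,e^{-cxm}.
\]
\end{prop}

We may assume that $m\geq8$ and that $O_k\leq K$. Abbreviate $\cE_y=\cE(k,l;b,y)$ and $p(y)=\Prob(\cE_y\,|\,\cF_k)$. The function $p$ is non-increasing. We first obtain the exponent $2$, and then the improvement due to the gap.

\begin{lem}\label{lem:base}
For $y\in(0,1]$ we have $p(y)\leq Cy^{-1}M^{-2m}$.
\end{lem}

\begin{proof}
For a vertex $z'$ and a level $b'$, let $\mathcal M_{b'}(z')$ be the set of fields for which there is an edge $e\subset S(z',r_{l-1})$ with the following properties:
\begin{itemize}
\item $m_e<b'$, and the endpoints of $e$ lie in two distinct $m_e$-open clusters;
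\item each of these clusters lies in $S(z',r_k/2)$ and contains a $b'$-open path of diameter at least $r_k/10$.
\end{itemize}
Membership in $\mathcal M_{b'}(z')$ is determined by the field on $S(z',3r_k/4)$.

\medskip\noindent\emph{Step 1: mergers are rare.} We claim that
\begin{equation}\label{eqn:merge}
\sup_{b'}\Prob\{\phi^k\in\mathcal M_{b'}(z)\}\leq CM^{-2m}.
\end{equation}
Let $\phi^*=\phi^{S(z,4r_k)}$. Consider the $b'$-open clusters of $\phi^*$ that are counted in Lemma~\ref{lem:clusters} with $r=r_k$, and let $\mathcal N$ be their number. For $\beta\leq b'$, group them according to the $\beta$-open cluster that contains them.

Suppose that an edge $e$ witnesses $\phi^*\in\mathcal M_{b'}(z')$ for some $z'\in S(z,r_k)$. Then two groups merge as $\beta$ decreases through $m_e$. Hence there are at most $\mathcal N$ such edges. There are at least $cM^{2m}$ vertices $z'\in S(z,r_k)$ for which the squares $S(z',r_{l-1})$ are disjoint. By translation invariance and Lemma~\ref{lem:translate},
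\[
cM^{2m}\,\Prob\{\phi^k\in\mathcal M_{b'}(z)\}\leq C\sum_{z'}\Prob\{\phi^*\in\mathcal M_{b'}(z')\}\leq C\,\Exp[\mathcal N].
\]
Lemma~\ref{lem:clusters} gives \eqref{eqn:merge}.

\medskip\noindent\emph{Step 2: on $\cE_y$, a bounded shift produces a merger.} For $s\in[-K',K']$ let
\[
\phi_s:=\phi-K'f_k+sf_{l-1}.
\]
We claim that, almost surely on $\cE_y$, the set of $s$ with $\phi_s\in\mathcal M_b(z)$ has Lebesgue measure at least $y$.

Take two crossings as in Definition~\ref{def:pinch}. Follow each from its inner end until it first reaches distance $r_k/8$ from $z$, and call the resulting paths $\widehat\Gamma_1,\widehat\Gamma_2$. Let $\Gamma_j$ be the part of $\widehat\Gamma_j$ after its last visit to $S_{l-1}$. The paths $\Gamma_j$ have diameter at least $r_k/10$, and they are $b$-open for every $\phi_s$. Let $\beta(s)$ be the supremum of the levels $\beta$ such that $\Gamma_1$ and $\Gamma_2$ are joined by a $\beta$-open path of $\phi_s$. The function $\beta(\cdot)$ is non-decreasing and $1$-Lipschitz.

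We apply Lemma~\ref{lem:switch} three times.
\begin{itemize}
\item For every $s$, the circuit $C_k^-$ confines the $(b-2)$-open clusters of $\Gamma_1$ and $\Gamma_2$ to $S(z,r_k/2)$.
\item For $s=-K'$, the circuit $C_{l-1}^-$ also keeps these clusters out of $S_l$. Since $\phi_{-K'}\leq\phi$, it follows that $\beta(-K')\leq b-y$.
\item For $s=K'$, the circuit $C_{l-1}^+$ is $b$-open and meets $\widehat\Gamma_1$ and $\widehat\Gamma_2$. So $\beta(K')\geq b$.
\end{itemize}
Therefore the set of $s$ with $\beta(s)\in(b-y,b)$ and $\beta'(s)>0$ has measure at least $y$.

For almost every such $s$, the edge minima of $\phi_s$ are distinct. There is then a unique edge $e$ whose minimum equals $\beta(s)$. Its endpoints lie in the $\beta(s)$-open clusters of $\Gamma_1$ and of $\Gamma_2$, and these clusters are distinct. Since $\beta'(s)>0$, the edge $e$ meets the support of $f_{l-1}$. Thus $\phi_s\in\mathcal M_b(z)$, which proves the claim.

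\medskip\noindent\emph{Step 3: the cost of the shift.} Let $v_s=u_k-K'f_k+sf_{l-1}$ and $b'=b-\Psi_k(z)$. Both are $\cF_k$-measurable. On $S(z,3r_k/4)$ we have $\phi^k+v_s=\phi_s-\Psi_k(z)$. By \eqref{eqn:cutoff}, $\|v_s\|_\nabla\leq C$, and by \ref{R2}, $|(\phi^k,v_s)_\nabla|\leq C$ on $\cE_y$. So \eqref{eqn:CM} and \eqref{eqn:merge} give
\[
\Prob\big(\cE_y\cap\{\phi_s\in\mathcal M_b(z)\}\,\big|\,\cF_k\big)\leq CM^{-2m}.
\]
Integrate over $s\in[-K',K']$ and use Step~2.
\end{proof}

\begin{lem}\label{lem:ode}
For almost every $y\in(0,1)$,
\[
-p'(y)\geq c\,m\,\big(p(y)-CM^{-3m}\big).
\]
\end{lem}

\begin{proof}
All probabilities in this proof are conditional on $\cF_k$. Let $\eta=K'/j$ for a large integer $j$. For $k<i<l-1$, consider the set of fields
\[
F_i:=\{\phi\in\cE_y:\ \phi+\eta f_i\notin\cE_y\}.
\]

Suppose that $\phi\in\cE_y$ and that $i$ is regular. By Lemma~\ref{lem:switch}, the field $\phi+K'f_i$ has a $b$-open circuit, which joins all crossings. So $\phi+K'f_i\notin\cE_y$. Hence $\phi+tf_i\in F_i$ for some $t\in\{0,\eta,\dots,K'-\eta\}$. By \eqref{eqn:CM} and \ref{R2},
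\begin{equation}\label{eqn:flux}
\Prob(\cE_y\cap\{i\text{ is regular}\})\leq\frac C\eta\,\Prob(F_i).
\end{equation}

Now let $\phi\in F_i$. Adding $\eta f_i$ does not affect the regularity of $k$ and $l-1$, and it preserves $b$-open crossings. So any two $b$-open crossings of $\phi$ are joined in the annulus by a path that is $(b-y)$-open for $\phi+\eta f_i$. Such a path is $(b-y-\eta)$-open for $\phi$. This shows that
\[
F_i\subset\cE_y\setminus\cE_{y+\eta}.
\]
It also shows that some edge meeting the support of $f_i$ has $m_e\in[b-y-\eta,b-y]$.

The minima of two edges with no common endpoint have a bounded joint density. So for $i\neq i'$ we have $\Prob(F_i\cap F_{i'})=O(\eta^2)$, with a constant that may depend on $N$. It follows that
\[
\sum_i\Prob(F_i)\leq p(y)-p(y+\eta)+O(\eta^2).
\]
Combine this with \eqref{eqn:flux} and let $j\to\infty$. At every point where $p$ is differentiable we get
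\[
-p'(y)\geq c\sum_{k<i<l-1}\Prob(\cE_y\cap\{i\text{ is regular}\}).
\]
By Lemma~\ref{lem:regular}, at least $m/2-2\geq m/4$ of these scales are regular, outside an event of probability $CM^{-3m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Since $p$ is non-increasing, we may integrate Lemma~\ref{lem:ode} over $[x/2,x]$. This gives
\[
p(x)\leq e^{-cxm}p(x/2)+CM^{-3m}.
\]
Apply Lemma~\ref{lem:base} to $p(x/2)$.
\end{proof}

\subsection{Chains of annuli}

\begin{proof}[Proof of Proposition~\ref{prop:no-chain}]
Fix a vertex $z$, an integer $g\leq J$, and $k_0,\dots,k_{g+1}$. Suppose that the events of Definition~\ref{def:chain} occur for $w=z$. The intervals of scales $[k_i+6,k_{i+1}-6)$ cover all but at most $12(g+1)$ of the scales in $[0,n)$.

Discard the intervals that contain no regular scale. Trim each remaining interval so that its first and last scales are regular, removing only non-regular scales. Call the results $[s_1,t_1),\dots,[s_q,t_q)$, in increasing order, where $q\leq g+1$. Set $t_0=0$ and $s_{q+1}=n$. Then:
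\begin{enumerate}[(i)]
\item for $1\leq j\leq q$, the event $\cE(s_j,t_j;b_j',x)$ occurs, where $b'_j$ is the level of the interval that was trimmed;
\item for $0\leq j\leq q$, the gap $[t_j,s_{j+1})$ contains at most $d_j$ regular scales, where $d_j$ is the number of its scales not covered by the original intervals.
\end{enumerate}

Fix the $s_j$ and $t_j$ as well, and condition successively on the $\sigma$-algebras $\cF_{t_0},\cF_{s_1},\cF_{t_1},\dots$. Proposition~\ref{prop:block} bounds the conditional probability of each event in (i). For $j\geq1$, regularity of $t_j-1$ implies $O_{t_j}\leq K$. So Lemma~\ref{lem:regular} bounds the probability of each event in (ii) by
\[
CM^{6d_j}M^{-3(s_{j+1}-t_j)} .
\]
(If the gap has length less than $2d_j$, this bound exceeds $1$.) As $\sum_jd_j\leq12(g+1)$, the probability of all these events together is at most
\[
(C/x)^{J+1}M^{-2n}e^{-cxn}.
\]

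There are at most $CM^{2n}$ choices of $z$. For large $n$ there are at most $(Cn/J)^{C(J+1)}$ choices of $g$, the $k_i$, the $s_j$ and the $t_j$. By \eqref{eqn:J}, the total probability is at most
\[
\exp\Big(-cxn+Cc_1\log(1/c_1)\,xn+o(n)\Big).
\]
This tends to $0$ if $c_1$ is small enough.
\end{proof}

\section{The lower bound}\label{sec:lower}

This section is deterministic until its last subsection. We prove the following.

\begin{prop}\label{prop:tree}
Suppose that the annulus $\{0.3N\leq|v|\leq0.45N\}$ contains a $b_0$-open circuit, and that no vertex of $S(0,N/2)$ is $g$-pinched with $g\leq J$. Then every crossing of $\mathsf A_N$ contains at least $2^J$ vertices $v$ with $\phi(v)>b_0-Jx$.
\end{prop}

The path will divide the vertices near it into two colors. An open path that changes color must meet it. We need color changes that remain visible at every scale, and we find them by a majority rule.

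\subsection{Pieces and nodes}

Suppose that the vertices are colored with two colors.

\begin{defn}
An \emph{$n$-piece} of a given color is a vertex of that color. For $k<n$, a \emph{$k$-piece} of a given color is a connected subgraph of diameter at most $r_k$ that contains two $(k+1)$-pieces of that color at distance at least $r_k/10$ from each other. A \emph{$k$-node} is a connected subgraph of diameter at most $3r_k$ that contains $k$-pieces of both colors.
\end{defn}

A $k$-piece contains a nested sequence of pieces of its color, one at each finer scale. Every node contains an edge whose endpoints have different colors.

\begin{lem}\label{lem:pieces}
\begin{enumerate}[(i)]
\item Every path of diameter at least $r_k/2$ contains a $k$-piece.
\item Every connected graph $H$ that contains $k$-pieces of both colors contains a $k$-node. In particular, a $k$-node with $k<n$ contains a $(k+1)$-node.
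\item Let $k<l\leq n-4$. Let $H\subset\{r_l\leq|v-z|\leq3r_k\}$ be connected and contain $(k+1)$-pieces of both colors. Then $H$ contains a $k'$-node $H'$, where $k<k'\leq l+3$ and
\[
H'\subset\{r_{k'-2}\leq|v-z|\leq r_{k'-5}\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use downward induction on $k$; the case $k=n$ is trivial. Take a subpath of diameter $r_k/2$. It contains three subpaths of diameter $r_{k+1}/2$ at mutual distances at least $r_k/10$. Each of them contains a $(k+1)$-piece, and two of these pieces have the same color.

(ii) If $H$ has diameter at most $r_k$, then it is a node. Otherwise, say that a vertex $v$ \emph{carries a color at scale $k$} if some connected subgraph of $H$ of diameter at most $r_k$ contains both $v$ and a $k$-piece of that color. By (i), every vertex carries a color. By hypothesis, both colors are carried. Since $H$ is connected, there are equal or adjacent vertices that carry different colors. The two corresponding subgraphs, together with the edge between them, form a $k$-node.

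(iii) Let $\kappa(v)$ be the least integer with $r_{\kappa(v)}\leq|v-z|/M^2$. On $H$ we have $k+2\leq\kappa\leq l+2$, and $\kappa$ changes by at most $1$ along an edge. The diameter of $H$ is at least $r_{k+1}/10$. So by (i), each $v\in H$ carries a color at scale $\kappa(v)$. Both colors are carried in this way, as one sees from a nested sequence of pieces inside each of the two given pieces.

Hence there are equal or adjacent vertices $v,v'$ that carry different colors at scales $\kappa(v)$ and $\kappa(v')$. The corresponding subgraphs, with the edge between $v$ and $v'$, form a connected graph within distance $|v-z|/2$ of $v$. This graph contains $k'$-pieces of both colors for $k'=\kappa(v)+1$. Apply (ii), and note that $M^3r_{k'}\leq|v-z|<M^4r_{k'}$.
\end{proof}

\subsection{A binary tree of barriers}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
We may assume that the crossing $P$ is simple. Lift it to a path $\widetilde P$ in the universal cover of $\mathsf A_N$, which is a strip. Color a vertex of the strip red if it can be joined to the left end without meeting $\widetilde P$, and blue otherwise. An edge with endpoints of different colors has an endpoint on $\widetilde P$.

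The lift of the $b_0$-open circuit is red far to the left and blue far to the right. Pieces and nodes are small, so they make sense in the cover. By Lemma~\ref{lem:pieces}(i) and (ii), the lifted circuit contains a $0$-node. This is the root of our tree. The rest of the construction takes place within distance $4r_0$ of the root. That region projects injectively into $\mathsf A_N$, so we regard it as a subset of the plane.

\medskip\noindent\emph{Step 1: the children of a node.} Let $H$ be a $b$-open $k$-node with $k<n$. By Lemma~\ref{lem:pieces}(ii), we can choose nested nodes $H=H_k\supset H_{k+1}\supset\dots\supset H_n$, where $H_j$ is a $j$-node. Choose a vertex $z\in H_n$. For each color, the $k$-piece of that color in $H$ contains a $(k+1)$-piece at distance at least $r_k/20$ from $z$. Call these two pieces $R$ and $B$.

Say that $l>k$ is a \emph{bypass scale} if $R$ and $B$ are joined by a $(b-x)$-open path in $\{r_l\leq|v-z|\leq3r_k\}$. We claim that
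\begin{equation}\label{eqn:no-bypass}
\text{if $l>k+1$ is not a bypass scale, then $\cP(z;k+1,l;b,x)$ occurs.}
\end{equation}
To see this, follow paths in $H$ from $R$ and from $B$ towards $z$, and stop them when they first reach distance $r_l$ from $z$. They contain $b$-open crossings of $A(z;k+1,l)$. A $(b-x)$-open connection between these crossings inside the annulus would make $l$ a bypass scale.

If there is no bypass scale $l\leq n-4$, we declare $H$ to be a leaf, with marked point $z$. Otherwise let $l$ be the smallest bypass scale. We give $H$ two children:
\begin{itemize}
\item the node $H'$ obtained by applying Lemma~\ref{lem:pieces}(iii) to the union of $R$, $B$ and the connecting path;
\item the node $H_{l+1}$.
\end{itemize}
Both children are $(b-x)$-open. Each has a scale $k^*$ with $k<k^*\leq l+3$, and each lies in $S(z,3r_k)\cap S(z,r_{k^*-5})$.

Iterating from the root gives a finite binary tree. Its nodes in generation $i$ are $(b_0-ix)$-open. All descendants of a $k$-node lie within distance $4r_k$ of it.

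\medskip\noindent\emph{Step 2: different subtrees are disjoint.} The node $H_{l+1}$ and its descendants lie within distance $7r_{l+1}$ of $z$. The node $H'$ is at distance at least $\max\{r_l,r_{k'-2}\}$ from $z$, so its descendants are at distance at least $r_l/2$ from $z$. Hence the nodes in any one generation are pairwise disjoint.

\medskip\noindent\emph{Step 3: a leaf in generation $g$ gives a $g$-pinched vertex.} Let $w$ be the marked point of the leaf. Let $0=k_0<\dots<k_g$ be the scales of the nodes on the branch from the root to this leaf. Consider the node of generation $i<g$ on this branch, with its associated $z$ and $l$, and suppose that $k_{i+1}-k_i>12$.

We have $|w-z|\leq2r_{k_{i+1}-5}$ and $k_{i+1}\leq l+3$. So $A(w;k_i+6,k_{i+1}-6)$ is a sub-annulus of $A(z;k_i+1,l-1)$ that separates its two boundaries. Since $l-1$ is not a bypass scale, \eqref{eqn:no-bypass} gives
\[
\cP(w;\,k_i+6,\,k_{i+1}-6;\,b_0-ix,\,x).
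\]
For $i=g$, with $k_{g+1}=n$, the same conclusion follows from \eqref{eqn:no-bypass} with $l=n-4$. Thus $w$ is $g$-pinched.

\medskip
By hypothesis and Step~3, there is no leaf in generations $0,\dots,J$. Generation $J$ therefore consists of $2^J$ disjoint $(b_0-Jx)$-open nodes. Each contains an edge with endpoints of different colors, and hence a vertex of $P$ at which $\phi>b_0-Jx$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:level} and of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Take $b_0=-\sqrt{\log N}$ and $x=\sqrt{\theta\log(1/\theta)}$. By \ref{G3} and Proposition~\ref{prop:no-chain}, the hypotheses of Proposition~\ref{prop:tree} hold with probability tending to $1$. For small $\theta$ we have
\[
\tfrac13\log(1/\theta)\leq\log(1/x)\leq\log(1/\theta).
\]
So for large $N$, \eqref{eqn:J} gives $J\geq c\sqrt{\theta/\log(1/\theta)}\,\log N$ and $Jx\leq3c_1\theta n\leq\frac12\theta\log N$. In particular $b_0-Jx\geq-\theta\log N$.
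\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:level} and \ref{L3}, for every small $\theta$,
\begin{equation}\label{eqn:legendre}
\xi Q(\xi)\geq c\sqrt{\theta/\log(1/\theta)}-\xi\theta .
\end{equation}
Take $\theta=a/(\xi^2\log\xi)$ for a constant $a>0$. For large $\xi$ we have $\log(1/\theta)\leq3\log\xi$. The right side of \eqref{eqn:legendre} is then at least $(c\sqrt{a/3}-a)/(\xi\log\xi)$, and the numerator is positive if $a$ is small.
\end{proof}

\section{The upper bound}\label{sec:upper}

Throughout this section, $\xi$ is large and
\begin{equation}\label{eqn:xp}
x:=\frac{4\log\xi}{\xi},\qquad p:=2x .
\end{equation}
We must show that $\xi Q(\xi)\leq p$.

\subsection{Nested pockets}

A \emph{pocket} is a Jordan domain $U$ with two distinct marked boundary points, called its \emph{tips}. One of the two boundary arcs between the tips is called \emph{low} and the other \emph{high}. Let $F_U:\HH\to U$ be a conformal or anticonformal map that sends $0$ and $\infty$ to the tips and $(0,\infty)$ to the low arc. It extends to a homeomorphism of the closures.

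Let $\varrho_U(w)=\dist(w,\bd U)$. For a Borel set $E\subset\HH$, define
\begin{equation}\label{eqn:W}
W_U(E):=\int_{F_U(E)}\varrho_U(w)^{p-2}\,d^2w\;\asymp\;\int_E|F_U'(\zeta)|^p(\im\zeta)^{p-2}\,d^2\zeta .
\end{equation}
The comparison follows from Koebe's theorem, and its constants are absolute. Let $\mathsf C=\{\pi/4\leq\arg\zeta\leq3\pi/4\}$ and
\[
W(U):=W_U(\mathsf C).
\]
The set $F_U(\mathsf C)$ consists of the points from which both arcs have harmonic measure at least $1/4$.

We need the following classical bound on integral means; see \cite[Chapter~8]{pommerenke}. We include the proof to make the constants explicit.

\begin{lem}\label{lem:means}
If $F$ is conformal on $\ud$ and $I(r)=\int_0^{2\pi}|F'(re^{it})|^p\,dt$, then $I(r)\leq I(0)(1-r)^{-36p^2}$.
\end{lem}

\begin{proof}
We have $\Delta|F'|^p=p^2|F''/F'|^2|F'|^p$ and $|F''/F'|\leq6/(1-r)$. Hence $I$ is non-decreasing and $(rI')'\leq36p^2rI/(1-r)^2$. Integrating once gives $I'\leq36p^2I/(1-r)$.
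\end{proof}

Write $h=h^0+\mathfrak h$ on $\ud$, where $h^0$ is a zero-boundary GFF and $\mathfrak h$ is harmonic. Let $(U_0,a_0)$ be associated with $h^0$ as in Section~\ref{sec:level-lines}. Let $F:\ud\to U_0$ be conformal, and take the tips of $U_0$ to be $F(\pm e^{it})$ for an independent uniform angle $t$. Lemma~\ref{lem:means} shows that, given $U_0$, the expectation of
\[
\int_{-1}^1|F'(re^{it})|^p(1-|r|)^{p-1}\,dr
\]
is finite. So $W(U_0)<\infty$ almost surely. The pocket $U_0$, with either arc declared low, is generation $0$.

We define the later generations inductively. Let $a_j=a_0-jx$. Suppose that, given the $\sigma$-algebra $\mathcal G_j$ of the construction so far, $h^0$ restricts to independent GFFs in the pockets of generation $j$. Suppose also that their boundary values are $a_j$ on the low arc and $a_j+x$ on the high arc. (For $j=0$ both values are $a_0$.)

For each pocket $U$ of generation $j$, let $\eta$ be the level line of $h^0\circ F_U$ described in Section~\ref{sec:level-lines}, with $a=a_j$. Let $Z\subset[0,\infty]$ be the closed set formed by $0$, $\infty$ and the points of $(0,\infty)$ visited by $\eta$.

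Each component $(s,t)$ of $[0,\infty]\setminus Z$, together with the arc of $\eta$ from $s$ to $t$, bounds a Jordan domain. Its image under $F_U$ is a \emph{child} of $U$, with tips $F_U(s)$ and $F_U(t)$. The low arc of the child is the one on $F_U(\eta)$, where the boundary value is $a_{j+1}$. On its high arc the value is $a_j=a_{j+1}+x$. The children of all pockets of generation $j$ form generation $j+1$, and the inductive hypothesis is preserved.

\subsection{The growth of \texorpdfstring{$W$}{W}}

We need the boundary exponent of $\eta$ with a constant that does not depend on $x$. The exponent itself is known \cite{miller-wu}, and the martingale below is one of those found in \cite{schramm-wilson}.

\begin{lem}\label{lem:sle}
Let $\eta$ be an SLE$_4(\rho_L;\rho_R)$ with weights \eqref{eqn:rho}, and let $\alpha=(1-x/\pi)^2$. For all $u>0$,
\[
\Prob\{\dist(1,\eta)\leq u\}\leq Cu^\alpha .
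\]
\end{lem}

\begin{proof}
We may assume that $u<1/10$. Let $y=1+3u$. Let $g_t$ be the Loewner maps, $W_t$ the driving function, and $V_t^L,V_t^R$ the force points. Until $y$ is swallowed, put
\[
X=g_t(y)-W_t,\qquad X_R=g_t(y)-V^R_t,\qquad X_L=g_t(y)-V_t^L .
\]
Let $\nu=-4-2\rho_R$, so that $\alpha=\nu^2/16$. By It\^o's formula, the process
\[
\Lambda_t:=g_t'(y)^{\nu^2/16}X^{\nu/4}X_R^{\nu\rho_R/8}X_L^{\nu\rho_L/8}
=\Big(\frac{g_t'(y)}{X_R}\Big)^{\alpha}\Big(\frac{X_R}X\Big)^{-\nu/4}X_L^{\nu\rho_L/8}
\]
satisfies $d\Lambda_t=-\frac\nu{2X}\Lambda_t\,dB_t$, where $B$ is the driving Brownian motion. So it is a nonnegative local martingale. Moreover $\Lambda_0\leq C$. The last factor of $\Lambda_t$ is at least $1$, because $\nu\rho_L>0$ and $X_L$ is increasing.

Let $\tau$ be the first time that $\eta$ hits $\overline{B_u(1)}$, and suppose that $\tau<\infty$. The curve has not hit $(1+u,\infty)$ by time $\tau$, since otherwise it could never reach $\overline{B_u(1)}$. So $y$ has not been swallowed. Koebe's theorem and Schwarz reflection give $X_R/g_\tau'(y)\leq\dist(y,\eta[0,\tau])\leq4u$.

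We claim that $X\leq CX_R$ at time $\tau$. This is clear if $X=X_R$. Otherwise, consider the semicircles centered at $g_\tau(y)$ with radii between $X_R$ and $X$. This family has modulus $\pi^{-1}\log(X/X_R)$. The preimage of each semicircle under $g_\tau$ has an endpoint in $(y,\infty)$ and separates $1$ from $\eta(\tau)$. It therefore meets the segment from $1$ to $\eta(\tau)$, and so has length at least $2u$ inside $B_{3u}(1)$. The modulus is thus at most $9\pi/4$, which proves the claim.

Hence $\Lambda_\tau\geq cu^{-\alpha}$ on $\{\tau<\infty\}$, and the lemma follows by optional stopping.
\end{proof}

In particular, $Z$ has zero Lebesgue measure and is nowhere dense. For a large absolute constant $C_0$, define the random set
\[
\mathsf E:=\big\{\zeta\in\HH:\ \arg\zeta\leq3\pi/4,\ \dist(\zeta,\eta)\leq C_0\im\zeta\big\}.
\]

\begin{prop}\label{prop:growth}
For each pocket $U$ of generation $j$,
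\[
\sum_{U'\text{ child of }U}W(U')\leq C\,W_U(\mathsf E)
\qquad\text{and}\qquad
\Exp\big[W_U(\mathsf E)\,\big|\,\mathcal G_j\big]\leq\frac Cx\,W(U).
\]
\end{prop}

\begin{proof}
Let $w=F_U(\zeta)$ be a point of a child $U'$ from which both arcs of $U'$ have harmonic measure at least $1/4$. The high arc of $U'$ lies on $\bd U$. By the Beurling estimate, $\varrho_U(w)\leq C\varrho_{U'}(w)$, and so $\varrho_{U'}(w)^{p-2}\leq C\varrho_U(w)^{p-2}$.

A Brownian motion from $\zeta$ exits $\HH$ through $(0,\infty)$ with probability at least $1/4$, so $\arg\zeta\leq3\pi/4$. It also hits $\eta$ before $\R$ with probability at least $1/4$, so $\dist(\zeta,\eta)\leq C_0\im\zeta$. Thus $\zeta\in\mathsf E$. The children are disjoint, and the first inequality follows.

For the second inequality, let
\[
L(\vartheta):=\int_0^\infty|F_U'(se^{i\vartheta})|^p\,s^{p-1}\,ds,\qquad0<\vartheta\leq3\pi/4 .
\]
By Koebe distortion, $L(\pi/2)\asymp W(U)$. Map $\HH$ to $\ud$ with $i\mapsto0$. Lemma~\ref{lem:means} and Koebe distortion then give
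\[
\int_1^2|F_U'(se^{i\vartheta})|^p\,ds\leq C\vartheta^{-36p^2}|F_U'(i)|^p .
\]
Rescaling and summing over dyadic ranges of $s$, we get $L(\vartheta)\leq C\vartheta^{-36p^2}W(U)$.

By Lemma~\ref{lem:sle} and scale invariance, $\Prob\{se^{i\vartheta}\in\mathsf E\,|\,\mathcal G_j\}\leq C\vartheta^\alpha$. Writing \eqref{eqn:W} in polar coordinates gives
\[
\Exp\big[W_U(\mathsf E)\,\big|\,\mathcal G_j\big]\leq C\,W(U)\int_0^{3\pi/4}\vartheta^{\alpha+p-2-36p^2}\,d\vartheta .
\]
We have $\alpha\geq1-2x/\pi$ and $p=2x$. So for small $x$ the exponent is at least $-1+x$, and the integral is at most $C/x$.
\end{proof}

By induction, $W(U)$ and $W_U(\mathsf E)$ are almost surely finite for every pocket, and
\begin{equation}\label{eqn:generation}
\Exp\Big[\sum_{U\text{ in generation }j}W(U)\,\Big|\,\mathcal G_0\Big]\leq(C/x)^j\,W(U_0).
\end{equation}

\subsection{Distances between tips}

From now on we assume, for a contradiction, that
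\begin{equation}\label{eqn:assume}
\xi Q(\xi)>p .
\end{equation}
For distinct $s,t\in[0,\infty]$, let $\mathsf G(s,t)\subset\HH$ be the hyperbolic $\frac1{10}$-neighborhood of the hyperbolic geodesic from $s$ to $t$.

\begin{lem}\label{lem:cost}
There is an almost surely finite random variable $\Xi$ such that for every $j$, every pocket $U$ of generation $j$, and all distinct $s,t\in[0,\infty]$,
\[
D_h\big(F_U(s),F_U(t)\big)\leq\Xi\,e^{-\xi xj/2}\,W_U(\mathsf G(s,t)).
\]
\end{lem}

\begin{proof}
Call $B_r(w)$ a \emph{Whitney disk} of $U$ if $r$ is a power of $2$, $w\in\frac r2\Z^2\cap U$, and $10^3r\leq\varrho_U(w)\leq10^4r$. These disks cover $U$ with bounded overlap. By \eqref{eqn:assume}, we can fix $\delta>0$ with $\xi Q-\delta-\xi\delta\geq p$.

\medskip\noindent\emph{Step 1: loops around Whitney disks.} Suppose that $B_r(w)$ is a Whitney disk of a pocket of generation $j$. Given $\mathcal G_j$, the circle average $h^0_r(w)$ is Gaussian, with mean at most $a_j+x$ and variance at most $C$. It therefore exceeds
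\[
a_0+x-\tfrac12jx+\delta\log(1/r)
\]
with probability at most $\exp(-c(\frac12jx+\delta\log(1/r))^2)$. This is summable over $j$, over $r\leq1$, and over $w\in\frac r2\Z^2\cap\ud$.

By \ref{L2}, the probabilities of the events $\{\mathrm{Ar}(w,r)>r^{\xi Q-\delta}e^{\xi h_r(w)}\}$ are also summable over these $r$ and $w$. Finally, $\mathfrak h$ is bounded on $\overline{U_0}$. By the Borel--Cantelli lemma there is a finite random $\Xi'$ with the following property. Every Whitney disk $B_r(w)$ of a pocket of generation $j$ is surrounded by a loop in $B_{2r}(w)$ of $D_h$-length at most
\[
\Xi'\,r^p\,e^{-\xi xj/2}.
\]

\medskip\noindent\emph{Step 2: chaining.} Let $\sigma$ be the image under $F_U$ of the geodesic from $s$ to $t$. Consider the Whitney disks that meet $\sigma$. They lie in $F_U(\mathsf G(s,t))$, so the sum of $r^p$ over them is at most $CW_U(\mathsf G(s,t))$.

Fill in the loop around each of these disks, and keep only the filled loops that are maximal under inclusion. They form a cover of $\sigma$ that is locally finite in $U$. If two of them intersect and neither contains the other, then the two loops intersect. So the loops contain paths whose endpoints are arbitrarily close to $F_U(s)$ and $F_U(t)$, and whose $D_h$-lengths are at most
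\[
C\,\Xi'\,e^{-\xi xj/2}\,W_U(\mathsf G(s,t)).
\]
The lemma follows from the lower semicontinuity in \ref{L1}.
\end{proof}

Write $\Delta(U)$ for the $D_h$-distance between the two tips of $U$. The next lemma says that crossing the Cantor set $F_U(Z)$ costs nothing.

\begin{lem}\label{lem:subadditive}
Almost surely, for every pocket $U$,
\[
\Delta(U)\leq\sum_{U'\text{ child of }U}\Delta(U').
\]
\end{lem}

\begin{proof}
Enumerate the components of $[0,\infty]\setminus Z$ and remove the first $q$ of them from $[0,\infty]$. What remains is a finite union of disjoint closed intervals $[s_i,t_i]$ with endpoints in $Z$. We ignore those that are single points. By the triangle inequality and Lemma~\ref{lem:cost},
\begin{equation}\label{eqn:triangle}
\Delta(U)\leq\sum_{U'}\Delta(U')+\Xi\sum_iW_U(\mathsf G(s_i,t_i)).
\end{equation}

The sets $\mathsf G(s_i,t_i)$ have three properties.
\begin{itemize}
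\item They lie in $\mathsf E$. Indeed, a point $\zeta$ on the geodesic from $s_i$ to $t_i$ has $\arg\zeta\leq\pi/2$, and it is within distance $\sqrt2\,\im\zeta$ of a finite endpoint, which lies on $\eta$.
\item They have bounded overlap. If $\zeta\in\mathsf G(s_i,t_i)$, then $[s_i,t_i]$ has harmonic measure at least $c$ seen from $\zeta$, and these intervals are disjoint.
\item As $q\to\infty$, their union eventually avoids any given compact subset of $\HH$, because $Z$ is nowhere dense.
\end{itemize}
Since $W_U(\mathsf E)<\infty$, the last sum in \eqref{eqn:triangle} tends to $0$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We have $\mathsf G(0,\infty)\subset\mathsf C$. So under the assumption \eqref{eqn:assume}, Lemmas~\ref{lem:cost} and~\ref{lem:subadditive} give, for every $j$,
\[
\Delta(U_0)\leq\sum_{U\text{ in generation }j}\Delta(U)\leq\Xi\,e^{-\xi xj/2}\sum_{U\text{ in generation }j}W(U).
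\]
By \eqref{eqn:xp}, $e^{-\xi x/2}=\xi^{-2}$, and $C/x\leq C\xi$. If $\xi$ is large, \eqref{eqn:generation} shows that the right side tends to $0$ almost surely as $j\to\infty$. The two tips of $U_0$ are then distinct points at $D_h$-distance $0$, which contradicts \ref{L1}. Hence $\xi Q(\xi)\leq p=8\log\xi/\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
It suffices to treat $s\in(0,1/2)$. If the stronger conclusion held, then as in \eqref{eqn:legendre} we would have $\xi Q(\xi)\geq c\,\theta^s-\xi\theta$ for all small $\theta$. Taking $\theta=(c/2\xi)^{1/(1-s)}$ gives $Q(\xi)\geq\theta$. Since $1/(1-s)<2$, this contradicts the upper bound in Theorem~\ref{thm:main} for large $\xi$.
\end{proof}

\begin{thebibliography}{DDDF20}

\bibitem[AG91]{ag} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.}, 1991.

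\bibitem[ALS20]{als} J.~Aru, T.~Lupu, and A.~Sep\'ulveda. The first passage sets of the 2D Gaussian free field: convergence and isomorphisms. \emph{Comm. Math. Phys.}, 2020.

\bibitem[Ang19]{ang} M.~Ang. Comparison of discrete and continuum Liouville first passage percolation. \emph{Electron. Commun. Probab.}, 2019.

\bibitem[ASW19]{asw} J.~Aru, A.~Sep\'ulveda, and W.~Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. \emph{J. Inst. Math. Jussieu}, 2019.

\bibitem[DDDF20]{dddf} J.~Ding, J.~Dub\'edat, A.~Dunlap, and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 2020.

\bibitem[DDG22]{ddg-survey} J.~Ding, J.~Dub\'edat, and E.~Gwynne. Introduction to the Liouville quantum gravity metric. In \emph{Proceedings of the International Congress of Mathematicians}, 2022.

\bibitem[DG19]{ding-goswami} J.~Ding and S.~Goswami. Upper bounds on Liouville first-passage percolation and Watabiki's prediction. \emph{Comm. Pure Appl. Math.}, 2019.

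\bibitem[DG23a]{dg-tight} J.~Ding and E.~Gwynne. Tightness of supercritical Liouville first passage percolation. \emph{J. Eur. Math. Soc.}, 2023.

\bibitem[DG23b]{dg-unique} J.~Ding and E.~Gwynne. Uniqueness of the critical and supercritical Liouville quantum gravity metrics. \emph{Proc. Lond. Math. Soc.}, 2023.

\bibitem[DGS21]{dgs} J.~Ding, E.~Gwynne, and A.~Sep\'ulveda. The distance exponent for Liouville first passage percolation is positive. \emph{Probab. Theory Related Fields}, 2021.

\bibitem[GM20]{gm-local} E.~Gwynne and J.~Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier}, 2020.

\bibitem[GM21]{gm-uniqueness} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.}, 2021.

\bibitem[GNQ]{gnq} Y.~Gao, P.~Nolin, and W.~Qian. Percolation of discrete GFF in dimension two I. Arm events in the random walk loop soup. Preprint.

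\bibitem[GP19]{gp-bounds} E.~Gwynne and J.~Pfeffer. Bounds for distances and geodesic dimension in Liouville first passage percolation. \emph{Electron. Commun. Probab.}, 2019.

\bibitem[GS22]{gs-minkowski} E.~Gwynne and J.~Sung. The Minkowski content measure for the Liouville quantum gravity metric. arXiv:2211.04701, 2022.

\bibitem[Imp26]{improved} Improved bounds for the Hausdorff dimension of Liouville quantum gravity. arXiv:2612.08222, 2026.

\bibitem[Kav]{kavvadias} K.~Kavvadias. Continuity in $\xi$ and $\xi\to\infty$ tightness of the LQG metric. Preprint.

\bibitem[Lup16]{lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.}, 2016.

\bibitem[MW17]{miller-wu} J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields}, 2017.

\bibitem[Pfe24]{pfeffer} J.~Pfeffer. Weak Liouville quantum gravity metrics with matter central charge $\mathbf c\in(-\infty,25)$. \emph{Probab. Math. Phys.}, 2024.

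\bibitem[Pom92]{pommerenke} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[SS13]{ss-contour} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields}, 2013.

\bibitem[SW05]{schramm-wilson} O.~Schramm and D.~B. Wilson. SLE coordinate changes. \emph{New York J. Math.}, 2005.

\bibitem[WW17]{wang-wu} M.~Wang and H.~Wu. Level lines of Gaussian free field I: zero-boundary GFF. \emph{Stochastic Process. Appl.}, 2017.

\end{thebibliography}

\end{document}
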